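\documentclass[11pt, a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The Euclidean dimension of almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dimension of a graph is the least $d$ such that its vertices can be placed at distinct points of $\R^d$ with all edges of length $1$.
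Erd\H{o}s, Harary and Tutte observed in 1965 that the dimension is at most twice the chromatic number.
We prove that this bound is asymptotically exact for almost all graphs: almost every graph on $n$ vertices has dimension $(1+o(1))n/\log_2 n$.
More generally, the dimension of the random graph $G(n,p)$ is asymptotically twice its chromatic number whenever $np\to\infty$ and $p$ is bounded away from $1$.
The same holds for embeddings in the sphere of radius $1/\sqrt2$.
It follows that the factor $2$ cannot be lowered even for graphs of arbitrarily large girth.
\end{abstract}

\section{Introduction}

\begin{definition}
A \emph{realization} of a graph $G$ in a set $X\subseteq\R^d$ is an injective map $V(G)\to X$ that sends the ends of every edge to points at distance $1$. Other pairs may be at distance $1$ as well.
The \emph{Euclidean dimension} $\dim G$ is the least $d$ for which $G$ has a realization in $\R^d$. The \emph{spherical dimension} $\dim_S G$ is the least $d$ for which $G$ has a realization in the sphere $\Sph^{d-1}\subset\R^d$ of radius $1/\sqrt2$.
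\end{definition}

The Euclidean dimension goes back to Erd\H{o}s, Harary and Tutte \cite{EHT65}. Following a construction of Lenz, they placed the colour classes of a graph on pairwise orthogonal circles of radius $1/\sqrt2$, which gives
\begin{equation}\label{EHT}
\dim G\le\dim_S G\le 2\chi(G).
\end{equation}
Erd\H{o}s and Simonovits \cite{ES80} studied how large the dimension can be in terms of the maximum degree and the number of edges. Frankl, Kupavskii and Swanepoel \cite{FKS20} proved for $d>3$ that $\dim G\le d$ if $G$ has maximum degree $d$, and also if $G$ has fewer than $\binom{d+2}{2}$ edges. Complete graphs show that neither bound can be improved.

We consider the dimension of a typical graph. Alon and Kupavskii \cite{AK14} noted that by \eqref{EHT} almost all graphs on $n$ vertices have dimension at most $(1+o(1))n/\log_2n$.
The best lower bound is due to Alon, Balla, Gishboliner, Mond and Mousset \cite{ABGMM20}, who built on work of Golovnev, Regev and Weinstein \cite{GRW18}. They showed that the random graph $G=G(n,p)$ satisfies
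\begin{equation}\label{old}
\dim G+2\ge\frac{n\ln\frac1{1-p}}{80\ln n}
\end{equation}
\emph{with high probability} (w.h.p.), that is, with probability tending to $1$ as $n\to\infty$.
For $np=n^{o(1)}$ this is smaller than $\chi(G)$ by an unbounded factor, and for $np\le\ln n$ it gives nothing.
Their argument uses only the rank and the zero entries of an associated matrix, so it applies also when vertices may coincide. In that case $\chi(G)-1$ dimensions are enough, since the colour classes can be sent to the vertices of a regular simplex. Hence no argument of this kind can get past half of the bound \eqref{EHT}.

We show that \eqref{EHT} gives the true asymptotic value.

\begin{theorem}\label{main}
Fix $p_0<1$, and let $p=p(n)\le p_0$ satisfy $np\to\infty$. For $G=G(n,p)$, w.h.p.\ both $\dim G$ and $\dim_S G$ are equal to
\[(2+o(1))\chi(G)=(1+o(1))\frac{n\ln\frac1{1-p}}{\ln(np)}.\]
In particular, almost all graphs on $n$ vertices have dimension $(1+o(1))n/\log_2n$.
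\end{theorem}

The usual way to exploit distinctness is to exclude the complete multipartite graph $K_{3,\dots,3}$ with $\lfloor d/2\rfloor+1$ parts. This was done for fixed $d$ by Kupavskii, Raigorodskii and Titova \cite{KRT13} and in \cite{AK14}. In $G(n,1/2)$ such a subgraph has only $O(\log n)$ parts, so a different approach is needed. Ours gives the lower bound for all induced subgraphs at once.

\begin{theorem}\label{hereditary}
Let $G$ be as in Theorem~\ref{main} and fix $\eps>0$. Then w.h.p.\ every non-empty $S\subseteq V(G)$ satisfies
\[\dim G[S]+2\ge(1-\eps)\frac{|S|\ln\frac1{1-p}}{\ln(np)}.\]
\end{theorem}

This has the following consequence for graphs of bounded degree.

\begin{corollary}\label{girth}
For every $\eps>0$ and every sufficiently large $\Delta$ there are graphs $G$ of maximum degree at most $\Delta$ and arbitrarily large girth with $\dim G\ge(2-\eps)\chi(G)$ and $\dim G\ge(1-\eps)\Delta/\ln\Delta$.
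\end{corollary}

A realization gives a matrix of low rank whose non-zero entries avoid the edges of $G$. We compare the probability of avoiding a pattern of non-zero entries with the number of possible patterns. In Section~\ref{sec:patterns} we show that only the part of the pattern in a basis of columns has to be counted. Listing these entries one by one is too expensive by a factor of $2$, and most of the work goes into saving that factor. Section~\ref{sec:large} does this when the matrix has many non-zero entries, using that it has at most one negative eigenvalue. Section~\ref{sec:bounded} treats the remaining case, which contains the extremal configurations and is where distinctness enters. The proofs are completed in Section~\ref{sec:proofs}.

\section{Zero patterns}\label{sec:patterns}

Let $G=G(n,p)$ be as in Theorem~\ref{main}, with vertex set $[n]$ and $n$ large. Fix $0<\eps<1/4$ and put
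\[q=\ln\frac1{1-p},\qquad \ell=\ln(np),\qquad L=\lceil(1+\eps)\ell/q\rceil.\]
Thus $L$ is a little more than half the independence number of $G$. In this section and the next, implied constants depend only on $p_0$. We have $\ell\to\infty$ and $q=O(p)$, so $\ell=O(L)$ and $n\le Le^\ell$. Hence the number of subsets of $[n]\times[m]$ of size at most $x$ is at most
\begin{equation}\label{count}
e^{\ell x}(1+e^{-\ell})^{nm}\le e^{\ell x+Lm}.
\end{equation}

\begin{definition}
A real symmetric matrix $M$, indexed by a non-empty set $S\subseteq[n]$, is \emph{geometric} if its diagonal entries equal $1$, no other entry equals $1$, and it has at most one negative eigenvalue. It \emph{fits} $G$ if $M_{uv}=0$ for every edge $uv$ of $G[S]$.
\end{definition}

If $v\mapsto a_v$ is a realization of $G[S]$ in $\R^d$, then
\begin{equation}\label{matrix}
M_{uv}=1-|a_u-a_v|^2=2a_u\cdot a_v+(\tfrac12-|a_u|^2)+(\tfrac12-|a_v|^2)
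\end{equation}
defines a geometric matrix of rank at most $d+2$ that fits $G$. Principal submatrices of a geometric matrix are geometric. A $3\times3$ geometric matrix has rank at least $2$: otherwise its entries would be the pairwise products of three signs, and two of the signs would agree.

Given a geometric matrix $M$, we write $s=|S|$ and let $r$ be its rank. It is the Gram matrix of vectors $x_v$ ($v\in S$) that span an $r$-dimensional space with a non-degenerate symmetric bilinear form. Orthogonality refers to this form, and for $A\subseteq S$ we write $\Span A$ for the span of the $x_v$ with $v\in A$. A subspace on which the form vanishes has dimension at most $1$. Therefore any subspaces $F\subseteq F'$ satisfy
\begin{equation}\label{index}
\dim(F'\cap F^\perp)\le\dim F'-\dim F+1.
\end{equation}

Put $N(v)=\{u\in S: M_{uv}\ne0\}$, so that $v\in N(v)$. Until the proof of Corollary~\ref{girth}, the words \emph{neighbour} and \emph{degree} refer to these sets, and not to $G$. For $T\subseteq S$ let $Q(T)$ be the number of non-zero entries of the submatrix $M_{TT}$, and put
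\[D=\lceil Q(S)/L\rceil.\]
A set $B\subseteq S$ is a \emph{basis} if the $x_b$ with $b\in B$ form a basis of the space. Every basis meets every $N(v)$. For any two bases $B',B''$ the matrix $M_{B''B'}$ is invertible, and
\begin{equation}\label{factor}
M=M_{SB'}M_{B''B'}^{-1}M_{B''S}.
\end{equation}

\begin{definition}
A geometric matrix is \emph{balanced} if it has $L$ pairwise disjoint bases. A \emph{random basis} is then one of these $L$, chosen uniformly. A basis $B$ is \emph{sparse} if $\sum_{b\in B}|N(b)|\le\sqrt\ell D$. The \emph{trace} of $T\subseteq S$ on $B=\{b_1<\dots<b_r\}$ is the set $\{(v,i)\in T\times[r]: b_i\in N(v)\}$.
\end{definition}

The trace determines $T$. In a balanced matrix every degree is at least $L$, and we have $Lr\le s\le D$ and $r\le e^\ell$.

The \emph{zero pattern} of a list of polynomials at a point records which of them vanish there. We need a bound of R\'onyai, Babai and Ganapathy, and also the idea of its proof.

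\begin{lemma}[\cite{RBG01}]\label{RBG}
A list of $m$ polynomials of degree at most $k$ in $x$ variables has at most $\binom{mk+x}{x}\le(mk+1)^x$ zero patterns.
\end{lemma}

The next lemma is the only step of the lower bound that uses the randomness of $G$. The idea of passing to a principal submatrix with a sparse basis is from \cite{GRW18}, and it was combined with zero patterns in \cite{ABGMM20}. Here we need that the values of the entries contribute nothing to the main term, so that only the difficulty of guessing the trace matters.

\begin{lemma}\label{moment}
Fix $\xi>0$. For all $r\le D$ let $\pi_{r,D}$ be a probability distribution on the subsets of $[n]\times[r]$, not depending on $G$. Then w.h.p.\ the following holds. If $M$ is a balanced geometric matrix that fits $G$, and $A$ is the trace of a set $T$ on a sparse basis, then
\begin{equation}\label{momentineq}
\frac q2\,Q(T)\le(1+\xi)\ln\frac1{\pi_{r,D}(A)}+\xi\ell D.
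\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the sparse basis. Taking $B'$ and $B''$ to be independent random bases, we see that they can be chosen so that $M_{B''B}$, $M_{B''B'}$ and $M_{BB'}$ together have at most $D_0=\lfloor3\sqrt\ell D/L\rfloor=o(D)$ non-zero entries. Two applications of \eqref{factor} give
\[M_{TT}=M_{TB}\,M_{B''B}^{-1}\,M_{B''B'}\,M_{BB'}^{-1}\,M_{BT}.\]
Fix $r$, $D$ and $A$ with $\pi_{r,D}(A)>0$, and fix the positions of the non-zero entries in the three $r\times r$ matrices. There are at most $(3r^2+1)^{D_0}=e^{o(\ell D)}$ choices for these positions. Regard the $D_1=|A|\le\sqrt\ell D$ non-zero entries of $M_{TB}$ as a first group of variables, and those of the three square matrices as a second group. Replace the inverses by adjugates. For each pair $e\in\binom T2$ we obtain a polynomial $f_e$ of degree at most $2$ in the first group and at most $2r$ in the second. For a point $z$ put $H(z)=\{e: f_e(z)\neq0\}$, and define $h$ by
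\[qh=(1+\xi)\ln\frac1{\pi_{r,D}(A)}+\frac{\xi\ell D}2.\]
Since $q|T|=O(D)$, a failure of \eqref{momentineq} with these data gives a point $z$ such that $|H(z)|\ge h$ and $H(z)$ contains no edge of $G$. We bound the probability $P$ that there is such a point by taking a second sample, as in \cite{VC71}.

Let $G'=G(n,p')$ be independent of $G$, where $p'=\min\{1,\ell p\}$. If $z$ exists, then with probability at least $1/2$ the set $H(z)$ contains at least $\lfloor p'h\rfloor$ edges of $G'$. Now condition on $G\cup G'$. Its edges lie outside $G$ independently with probability $e^{-\beta}$, where
\[\beta=\ln\Bigl(1+\frac p{(1-p)p'}\Bigr).\]
Here $\beta\ge\ln(1+1/\ell)$, $\beta=O(1)$ and $\beta p'\ge(1-o(1))q$.

Consider the distinct sets of the form $H(z)\cap(G\cup G')$ that have exactly $j$ elements. For each of them choose a corresponding point $z$, and form the product of the $f_e$ over the set. Each product is non-zero at its own point and vanishes at the other chosen points, so the products are linearly independent. Their number is therefore at most
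\[\binom{2j+D_1}{D_1}\binom{2rj+D_0}{D_0}\le e^{4j/\ell^2}(2\ell^2)^{D_1}(2r\ell^2)^{D_0}=e^{4j/\ell^2+o(\ell D)}.\]
We used $\binom{x+y}y\le e^{\tau x}(2/\tau)^y$ with $\tau=\ell^{-2}$ and with $\tau=\ell^{-2}/r$. It follows that
\[P\le e^{o(\ell D)}\sum_{j\ge\lfloor p'h\rfloor}e^{-(\beta-4/\ell^2)j}\le e^{-(1-o(1))qh+o(\ell D)}.\]
After summing over the positions, this is at most $\pi_{r,D}(A)e^{-\xi\ell D/4}$. Summing over $A$, $r$ and $D$ gives at most $\sum_{D\ge1}De^{-\xi\ell D/4}=o(1)$.
\end{proof}

\section{Large degree}\label{sec:large}

The trace of $S$ on a random basis has at most $D$ elements on average, and guessing $D$ elements blindly succeeds with probability about $e^{-\ell D}$. If the average degree is large compared with $L$, one can do much better.

\begin{proposition}\label{large}
There are a constant $K_0=K_0(p_0)$ and distributions $\pi_{r,D}$ as in Lemma~\ref{moment} with the following property for large $n$. Let $M$ be a balanced geometric matrix with $D\ge K_0s$ in which every degree is at most $2\ell^2Q(S)/s$. Then the trace $A$ of $S$ on some sparse basis satisfies $\pi_{r,D}(A)\ge e^{-\ell D/4}$.
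\end{proposition}

Let $\gamma$ be a small constant with $1/\gamma$ an integer, and put $K_0=\gamma^{-3}$ and $\delta=12\gamma\ell/L$. Then $1/L\le\delta=O(\gamma)$. A \emph{$\delta$-random} subset contains each element independently with probability $\delta$.

Let $M$ be as in the proposition. For a subspace $Z$ put $\supp Z=\{v\in S: x_v\notin Z^\perp\}$. Every basis has at least $\dim Z$ elements in $\supp Z$, so
\begin{equation}\label{support}
|\supp Z|\ge L\dim Z.
\end{equation}
Call a non-zero subspace $Z$ \emph{light} if $|\supp Z|\le(L/\gamma)\dim Z$. Put $j_i=e^{i\gamma\ell}$. For each $i=1,\dots,1/\gamma$ separately, choose light subspaces of dimension at most $j_i$ for as long as possible, each meeting the sum of the previous ones in at most half its dimension. Let $Y_i$ be their sum. Then
\begin{equation}\label{half}
\dim(Z\cap Y_i)>\tfrac12\dim Z\quad\text{for every light $Z$ with }\dim Z\le j_i.
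\end{equation}
The subspaces chosen for all $i$ together are the \emph{tests}. Their dimensions add up to at most $2r/\gamma$, and the sizes of their supports to at most $2s/\gamma^2$.

We will confine each $x_v$ to a subspace of small support by imposing random orthogonality conditions, in the manner of Karger's sampling in matroids \cite{Kar98}. This process is slow only on light subspaces, and the tests serve to get rid of those.

\begin{lemma}\label{confine}
Let $W$ be a subspace that contains $x_v$ and is orthogonal to all but at most $\ell^3$ tests. Let $R_v$ be a $(\delta/2)$-random subset of $S\setminus N(v)$. Then with probability $1-o(1)$ the support of $W\cap(\Span R_v)^\perp$ has size at most $8|N(v)|/\gamma$.
\end{lemma}

\begin{proof}
Let the elements of $S\setminus N(v)$ arrive at independent exponential times of rate $1/L$. Let $W_t$ consist of the vectors of $W$ orthogonal to all $x_u$ for which $u$ has arrived by time $t$. Note that $x_v\in W_t$. An element arrives by time $6\gamma\ell$ with probability at most $\delta/2$, so it is enough to bound the support of $W_{6\gamma\ell}$.

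Put $\alpha=\lceil|N(v)|/L\rceil\le2|N(v)|/L$. By \eqref{index} we have $\dim(W\cap Y_i)\le\ell^3j_i+1$. By \eqref{support}, the quantity $\max\{\dim(W_t\cap Y_i)-\alpha,0\}$ drops by one at a rate that is at least its value. Its expectation at time $2\gamma\ell$ is thus at most $2\ell^3j_ie^{-2\gamma\ell}=o(j_{i-1})$. So with probability $1-o(1)$,
\[\dim(W_t\cap Y_i)\le\alpha+j_{i-1}/4\quad\text{for all $i$ and all }t\ge2\gamma\ell.\]
Assume this. If $W_t$ is light at such a time, choose $i$ with $j_{i-1}\le\dim W_t\le j_i$. Then \eqref{half} gives $\dim W_t<4\alpha$, and so $|\supp W_t|\le8|N(v)|/\gamma$. Hence, as long as the support is larger than this, $W_t$ is not light, and its dimension drops at rate at least $|\supp W_t|/(2L)\ge\dim W_t/(2\gamma)$. The probability that this goes on for a further time $4\gamma\ell$ is at most $re^{-2\ell}=o(1)$.
\end{proof}

We also use the sampling lemma of Karger, Klein and Tarjan \cite{KKT95} in the following form.

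\begin{lemma}\label{sampling}
Let $F$ be a subspace of codimension $c$, and let $R$ be a $\delta$-random subset of $X\subseteq S$. The expected number of $v\in X$ with $x_v\notin F+\Span R$ is at most $c/\delta$.
\end{lemma}

\begin{proof}
Expose $R$ one element at a time. Call $v$ \emph{new} if $x_v$ lies outside the span of $F$ and the elements selected before $v$. Each new element is selected with probability $\delta$, and at most $c$ new elements are selected. Every element counted in the lemma is new.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{large}]
Choose independently four random bases $B_0,B,B',B''$ and two $\delta$-random subsets $R,R'$ of $S$. Then choose independently for each $v$ a uniformly random subset $R_v$ of $R'\setminus N(v)$. For a test $Z$ put $F_Z=\Span((B_0\cup R)\setminus\supp Z)\subseteq Z^\perp$. Say that $v$ \emph{passes} $Z$ if $x_v\in F_Z$, and \emph{fails} it otherwise. Then $F_Z$ is spanned by the vertices of $B_0\cup R$ that pass $Z$. Let
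\[W_v=(\Span R_v)^\perp\cap\bigcap_{v\text{ passes }Z}F_Z.\]
We have $x_v\in W_v$, so $N(v)\subseteq\supp W_v$. Call $v$ \emph{bad} if $|\supp W_v|>8|N(v)|/\gamma$. Put $R^*=B_0\cup B\cup R\cup R'$. The following bounds hold in expectation.
\begin{enumerate}
\item There are at most $4s/\gamma^2$ pairs $(v,Z)$ such that $v$ fails $Z$.
\item The matrices $M_{R^*B'}$, $M_{B''R^*}$ and $M_{B''B'}$ have $O(\delta D)$ non-zero entries.
\item $\sum_v|N(v)\cap R'|\le12\gamma\ell D$.
\item $\sum_{b\in B}|N(b)|\le D$.
\item $\sum_{v\text{ not bad}}|B\cap\supp W_v|\le8D/\gamma$.
\item $\sum_{v\text{ bad}}|B\cap N(v)|\le\gamma D$.
\end{enumerate}
For the first bound, apply Lemma~\ref{sampling} with $F=\Span(B_0\setminus\supp Z)$ and $X=S\setminus\supp Z$. It shows that on average at most $(1+1/(\delta L))|\supp Z|\le2|\supp Z|$ vertices fail $Z$. Bounds 2--5 follow from the independence of the choices. For the last one, the expected number of vertices that fail more than $\ell^3$ tests is at most $4s/(\gamma^2\ell^3)$, so their expected total degree is $o(Q(S))$. By Lemma~\ref{confine}, any other vertex is bad with probability $o(1)$. Since $B$ is independent of the $W_v$, the sum has expectation $o(D)$.

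With probability at least $1/2$, none of the six quantities exceeds $12$ times its bound. Fix all choices except the $R_v$ so that this event has conditional probability at least $1/2$. In particular, $B$ is sparse.

We define $\pi_{r,D}$ by the following random procedure, which does not refer to $M$. To \emph{guess} an object means to choose it uniformly among the possibilities allowed by $12$ times the bounds above. If a step cannot be carried out, the output is the empty set. For each step we bound the probability that it is correct for $M$, given that the earlier ones were.

First guess $s\le D$, the set $S$, its subsets $B_0,B,R,R'$, the number of tests, which vertices fail which tests, and the positions of the entries in bound 2. By \eqref{count}, and since $s\le\gamma^3D$, this is correct with probability at least $e^{-O(\gamma\ell D)}$.

Next choose for each $v$ a uniformly random subset $R_v$ of $R'$. By bound 3, with probability at least $e^{-O(\gamma\ell D)}$ we have $R_v\cap N(v)=\emptyset$ for all $v$. Given this, the $R_v$ are distributed as above, so with probability at least $1/2$ all six quantities are within $12$ times their bounds.

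Now regard the $O(\delta D)$ entries in bound 2 as variables. Identify the space with $\R^r$ so that $x_u$ is the row $M_{uB'}$. By \eqref{factor}, a row vector $z$ is orthogonal to $x_u$ exactly when $z\adj(M_{B''B'})M_{B''u}=0$. Thus $W_v$ is described by a homogeneous linear system whose unknowns are $z$ and the coefficients expressing $z$ as an element of each relevant $F_Z$. This system has size $s^{O(1)}$, and its coefficients are polynomials of degree at most $r$ in the variables. A vertex $b\in B$ lies in $\supp W_v$ exactly when adding the equation $z\perp x_b$ raises the rank of the system. The rank of a real matrix is the largest $j$ for which the squares of its $j\times j$ minors have a non-zero sum. Hence all the sets $B\cap\supp W_v$ are determined by the zero pattern of a known list of $s^{O(1)}$ polynomials of degree $s^{O(1)}$. Guess this pattern. By Lemma~\ref{RBG} there are $s^{O(\delta D)}$ possibilities, which is $e^{O(\gamma\ell D)}$ because $\ln s\le\ell+\ln L=O(L)$.

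Finally, guess the set of bad vertices and its trace on $B$, and for every other $v$ guess $N(v)\cap B$ as a subset of $B\cap\supp W_v$. By \eqref{count} and bounds 5 and 6, there are at most $e^{O(\gamma\ell D+D/\gamma)}$ possibilities. Output the resulting trace.

For large $n$ the procedure outputs $A$ with probability at least $e^{-O(\gamma\ell D)}$, and this is at least $e^{-\ell D/4}$ if $\gamma$ is small enough.
\end{proof}

\section{Bounded degree}\label{sec:bounded}

There are two natural ways to put $Lr$ distinct unit vectors in $\R^r$ so that most pairs are orthogonal. In the Lenz construction each vector lies in one of $r/2$ orthogonal planes. Its degree is about $2L$, and its neighbourhood is described by one choice out of $r/2$. Alternatively, each vector has two non-zero coordinates in random positions. Its degree is then about $4L$, and its neighbourhood is described by two choices out of $r$. In both cases each choice accounts for $2L$ non-zero entries. The next proposition shows that no geometric matrix with degrees $O(L)$ does better.

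\begin{proposition}\label{bounded}
For every integer $K\ge1$ and every $\zeta>0$ there is an integer $C_0$ such that the following holds for all large $L$. Let $M$ be a geometric matrix with $s=Lr$ and all degrees at most $KL$, and let $B$ be a basis. Then there are a family $\mathcal C$ of at most $C_0r$ subsets of $B$, each of size at most $C_0$, sets $T_1\subseteq T\subseteq S$, and integers $1\le h_v\le C_0$ $(v\in T)$, such that for each $v\in T$ the set $N(v)\cap B$ is a union of at most $h_v$ members of $\mathcal C$, and
\[Q(T)+Q(T_1)\ge(2-\zeta)L\sigma+\zeta Ls,\qquad\text{where }\sigma=\sum_{v\in T}h_v+\sum_{v\in T_1}h_v.\]
\end{proposition}

The proof uses two lemmas. The first finds a large triangular system among the given vectors.

\begin{lemma}\label{triangular}
For all $k$ and $\theta>0$ there is an $m$ with the following property. Let $(F_i)_{i\in I}$ be finitely many subspaces, and write $J(y)=\{i: y\notin F_i\}$ for a vector $y$. Suppose that for each $i$ there are vectors $y_{i1},\dots,y_{im}$, not necessarily distinct, such that the sets $J(y_{i1}),\dots,J(y_{im})$ contain $i$, have size at most $k$, and are otherwise pairwise disjoint. Then at least $(1-\theta)|I|$ of these vectors are linearly independent modulo $\bigcap_iF_i$.
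\end{lemma}

\begin{proof}
Give the elements of $I$ independent uniform labels in $[0,1]$. Say that $i$ succeeds if it has the largest label in $J(y_{ij})$ for some $j$. It fails with probability at most $\int_0^1(1-\tau^k)^m\,d\tau$, which is at most $\theta$ for large $m$. Take one such $y_{ij}$ for each successful $i$, in increasing order of labels. The vector taken for $i$ is outside $F_i$, and all earlier ones are in $F_i$.
\end{proof}

The second is a weighted form of Tur\'an's theorem, which we prove by the method of Motzkin and Straus \cite{MS65}.

\begin{lemma}\label{turan}
Consider a graph with positive vertex weights $\omega_a$ in which every independent set has weight at most $\rho$. Write $a\sim b$ if $a$ and $b$ are equal or adjacent. Then, summing over ordered pairs,
\[\sum_{a\sim b}\min\{\omega_a,\omega_b\}\ge\frac1\rho\Bigl(\sum_a\omega_a\Bigr)^2.\]
\end{lemma}

\begin{proof}
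Let $z\ge0$ maximize $\Phi(z)=2\sum_a\omega_az_a-\sum_{a\sim b}\min\{\omega_a,\omega_b\}z_az_b$. Whenever $z_a>0$ we have $\sum_{b:\,b\sim a}\min\{\omega_a,\omega_b\}z_b=\omega_a$, so $\Phi(z)=\sum_a\omega_az_a$. Among the vertices with $z_a>0$, repeatedly select a heaviest remaining vertex $a$ and delete all $b\sim a$. Each step removes at most $\omega_a$ from the sum $\sum_b\omega_bz_b$, and the selected vertices are independent. Hence $\Phi\le\rho$ on all non-negative vectors. Apply this to the best constant vector.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounded}]
Let $\theta$ be small in terms of $K$ and $\zeta$, with $1/\theta$ an integer. Put $C=\theta^{-2}$ and $w=4KC$. In this proof, implied constants depend only on $K$. We split neighbourhoods into pieces, show that a piece behaves like a vector in its own right, and apply Lemma~\ref{turan} to the pieces.

\smallskip
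\textbf{Step 1:} \emph{A random sample.}
Let $U$ be a $(\theta/L)$-random subset of $S$, and let $X=S\setminus\bigcup_{u\in U}N(u)$. A given vertex is outside $X$ with probability at most $\theta K$. Independently, let the vertices of $S$ arrive at independent exponential times of rate $1/L$, and let $R_t$ be the set of those that have arrived by time $t$. For $A\subseteq S$ put $F_t(A)=\Span((R_t\cap X)\setminus A)$, and let $F_t=F_t(\emptyset)$. Define
\[X_t=\{y\in X: x_y\in F_t\},\qquad \mathcal E_t(v)=\{y\in X_t\setminus N(v): x_y\notin F_t(N(v))\}.\]
The dimension of $F_t(A)$ grows when a vertex $y\in X\setminus A$ with $x_y\notin F_t(A)$ arrives. Therefore
\[L\,\E\dim F_C(A)=\int_0^C\E\bigl|\{y\in X\setminus A: x_y\notin F_t(A)\}\bigr|\,dt.\]
For $A=\emptyset$ this gives $\int_0^C\E|X\setminus X_t|\,dt\le s$. For $A=N(v)$ the set in the integral is the disjoint union of $(X\setminus X_t)\setminus N(v)$ and $\mathcal E_t(v)$. Since $\dim F_C(N(v))\le\dim F_C$, comparing the two cases gives
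\[\int_0^C\sum_v\E|\mathcal E_t(v)|\,dt\le\int_0^C\sum_v\E|N(v)\cap(X\setminus X_t)|\,dt\le KLs.\]
Also $\int_0^C\E(\dim F_{t+1}-\dim F_t)\,dt\le r$. So we can fix $t\in[0,C]$ with
\begin{equation}\label{time}
\E|X\setminus X_t|\le\frac{3s}C,\qquad\E\sum_v|\mathcal E_t(v)|\le\frac{3KLs}C,\qquad\E(\dim F_{t+1}-\dim F_t)\le\frac{3r}C.
\end{equation}

Put $R=B\cup R_{t+1}$, so that $|R|\ge r$ and $\E|R|\le(C+2)r$. Call a quantity \emph{negligible} if it is at most $|R|L/C^2$. Its expectation is then $O(s/C)$. Let $V_0=\{v: |N(v)\cap R|\le w\}$. At most $s/C$ vertices have more than $KC$ neighbours in $B$. By Chebyshev's inequality, a given vertex has more than $3KC$ neighbours in $R_{t+1}$ with probability $O(1/C)$. Thus $\E|S\setminus V_0|=O(s/C)$.

\smallskip
\textbf{Step 2:} \emph{Pieces.}
This step is a variant of the delta-system method; compare \cite{Fur83}. Take constants $1=\eta_0>\eta_1>\dots>\eta_{wC}>0$, each sufficiently small in terms of $K$, $\theta$ and the previous one. Two distinct points of $R$ are \emph{$\eta$-linked} if they have at least $\eta L$ common neighbours in $V_0$. For $v\in V_0$, partition $N(v)\cap R$ into the connected components of the graph of $\eta_i$-linked pairs on this set. The partition becomes coarser as $i$ grows, so it changes at most $w$ times. Hence for some $i<wC$ it changes between $\eta=\eta_i$ and $\eta'=\eta_{i+1}$ for at most $s/C$ vertices. Take the least such $i$, and let $V$ consist of the other vertices of $V_0$.

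For $v\in V$, the parts of its partition are the \emph{pieces} of $v$, and $h_v$ is their number. Since $N(v)$ meets $B$, we have $1\le h_v\le w$. The same set $c\subseteq R$ may be a piece of several vertices. Let $V_c$ be the set of these vertices, so that $|V_c|\le KL$, and let $\mathcal P$ be the set of pairs $(v,c)$ with $v\in V_c$. The \emph{petal} of $v\in V_c$ is $(N(v)\cap R)\setminus c$. All these objects depend only on $R_{t+1}$.

Call a quantity \emph{bounded} if it is at most a function of $K$, $\theta$ and $\eta$. We may assume that $1/\eta'$ is large compared with the bounded quantities below, and that $L$ is larger still. A point is $\eta$-linked to at most $Kw/\eta$ others, so it lies in at most $k_0=(Kw/\eta+1)^{2w}$ distinct pieces. In particular, there are at most $k_0|R|$ distinct pieces. Put $k=\lceil2Kk_0C^2\rceil\ge w$, and take $m$ from Lemma~\ref{triangular} for $k$ and $\theta$. These numbers are bounded. We have the following two properties.
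\begin{itemize}
\item[(a)] A point of $R\setminus c$ lies in the petals of fewer than $\eta'L$ vertices of $V_c$. In particular, $|V_c\cap V_{c'}|<\eta'L$ for $c\neq c'$.
\item[(b)] Condition on $U$ and $R_{t+1}$, and put $\lambda=\sqrt{\eta'}L$. With probability at least $1-1/(wC)$, a given set of at least $\lambda$ vertices of $V_c$ contains $m$ vertices whose petals are pairwise disjoint and miss $R_t$.
\end{itemize}
Property (a) holds because a point of a petal is not $\eta'$-linked to any point of $c$. For (b), use (a) to choose greedily at least $1/(2w\sqrt{\eta'})$ vertices with pairwise disjoint petals. The points of $R_{t+1}$ lie outside $R_t$ independently with probability at least $1/(2C+2)$. So these petals miss $R_t$ independently with probability at least $(2C+2)^{-w}$, and (b) follows since $\eta'$ is small.

\smallskip
\textbf{Step 3:} \emph{A vertex depends on each of its pieces.}
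Call $(v,c)\in\mathcal P$ \emph{degenerate} if $x_v\in F_t(c)$. We claim that the expected number of degenerate pairs is $O(\theta)(\E|\mathcal P|+s)$.

Choose a point $b(c)$ in each piece $c$. Call $(u,c)\in\mathcal P$ \emph{isolated} if $b(c)$ has no neighbour in $U\setminus\{u\}$. Call it \emph{weak} if $x_v\in F_{t+1}(N(u))$ for at least $\lambda$ vertices $v\in V_c$. Neither property depends on whether $u\in U$. Let $I$ be the set of weak isolated pairs $(u,c)$ with $u\in U$. The expected number of all weak isolated pairs is then $(L/\theta)\E|I|$.

For $(u,c)\in I$ we have $F_{t+1}(N(u))=F_{t+1}$ and $c\cap X=\emptyset$. By (b), with conditional probability at least $3/4$ there are $m$ vertices $v\in V_c$ with $x_v\in F_{t+1}$ whose petals are pairwise disjoint and miss $R_t$. Let $I'\subseteq I$ be the set of pairs for which this happens. These vertices $v$ have no neighbour in $R_t\cap X$, so $x_v\in F_{t+1}\cap F_t^\perp$. If $(u,c)$ and $(u',c')$ are distinct members of $I$, then $b(c')\notin c$. This follows from isolation if $u\ne u'$, and from the disjointness of the pieces of $u$ otherwise. Hence Lemma~\ref{triangular} applies to the hyperplanes $x_{b(c)}^\perp$, $(u,c)\in I'$, and shows that our vectors $x_v$ span a space of dimension at least $\frac23|I'|$.

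On the other hand, this dimension is at most $2(\dim F_{t+1}-\dim F_t)$. If $F_t\ne F_{t+1}$, this follows from \eqref{index}. If $F_t=F_{t+1}$, there are no such vectors, because $x_v$ is not orthogonal to itself. By \eqref{time} we obtain $\E|I|\le12r/C$. So the expected number of weak isolated pairs is at most $12\theta s$. Given $R_{t+1}$, a pair fails to be isolated with probability at most $\theta K$. The expected number of weak pairs is therefore at most $12\theta s+\theta K\E|\mathcal P|$.

Now call $(v,c)\in\mathcal P$ \emph{hidden} if $x_v\notin F_{t+1}(N(u))$ for fewer than $\lambda$ vertices $u\in V_c$. If $(v,c)$ is not hidden, then by (b), with conditional probability at least $1-1/(wC)$, one of these $u$ has a petal that misses $R_t$. In that case $F_t(c)\subseteq F_{t+1}(N(u))$, and $(v,c)$ is not degenerate. So on average at most $s/C$ degenerate pairs are not hidden.

Fix $c$, and suppose that $n_1$ of the pairs with piece $c$ are hidden and $n_2$ are not weak. For a hidden pair $(v,c)$ and a non-weak pair $(u,c)$, consider whether $x_v\in F_{t+1}(N(u))$. Counting both alternatives gives $n_1n_2\le\lambda(n_1+n_2)$, so $\min\{n_1,n_2\}\le2\lambda$. In either case $n_1\le|V_c|-n_2+2\lambda$. Thus the number of hidden pairs exceeds the number of weak pairs by at most $2\lambda k_0|R|$, which is negligible. This proves the claim.

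\smallskip
\textbf{Step 4:} \emph{An auxiliary graph.}
Let $V'=\{v\in V: |\mathcal E_t(v)|\le L\}$. For $y\in X_t$, let $J(y)$ be the set of pieces $c$ of vertices of $V'$ for which $x_y\notin F_t(c)$. By the definition of $\mathcal E_t$,
\begin{equation}\label{near}
u\in V_c\ \text{ and }\ c\in J(y)\quad\text{imply}\quad y\in N(u)\cup\mathcal E_t(u).
\end{equation}
So each piece lies in at most $2KL$ of the sets $J(y)$, and the number of $y$ with $|J(y)|>k$ is negligible. Put
\[T=\{v\in V'\cap X_t: |J(v)|\le k\},\qquad T_1=\{v\in T: h_v=1\}.\]
By \eqref{time} and the estimates above, $\E|X\setminus T|=O(s/C)$. Give a pair $(v,c)\in\mathcal P$ weight $2$ if $v\in T_1$, and weight $1$ if $v\in T\setminus T_1$. The total weight is $\sigma\ge2|T|$, so
\begin{equation}\label{sigma}
\E\sigma\ge(2-O(\theta))s.
\end{equation}
Also $\E|\mathcal P|\le\E\sigma+\theta K\E|\mathcal P|+w\E|X\setminus T|$, which gives $\E|\mathcal P|=O(\E\sigma)$.

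A \emph{cover} of a family of sets is a set that meets all its members. For a piece $c$, let $\Gamma(c)$ be the union of $\{c\}$, of the sets $J(v)$ with $v\in T_1\cap V_c$, and of all inclusion-minimal covers of size at most $km$ of the family
\[\mathcal J_c=\{J(y)\setminus\{c\}: y\in T,\ c\in J(y)\}.\]
The size of $\Gamma(c)$ is bounded. Indeed, branching on the elements of a member not yet covered shows that there are at most $k^{km}$ such covers. The vectors $x_v$ with $v\in T_1\cap V_c$ are orthogonal to $\Span(B\setminus c)$, so their span is generated by at most $w$ of them. Every $J(v)$ with $v\in T_1\cap V_c$ is contained in the union of the sets $J$ of these generators.

Call $c$ and $c'$ \emph{related} if $c'\in\Gamma(c)$ or $c\in\Gamma(c')$. Call a pair $(v,c)\in\mathcal P$ with $v\in T$ \emph{good} if
\begin{enumerate}
\item $c\in J(v)$, that is, $(v,c)$ is not degenerate;
\item $c$ is related to at most $k'$ pieces;
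\item when $v\in T_1$, there are at least three vertices $y\in T_1\cap V_c$ with $J(y)=J(v)$.
\end{enumerate}
Here $k'$ is a bounded number, so large that the number of pairs violating condition 2 is negligible. It exists because $|V_c|\le KL$ and the number of related pairs of pieces is a bounded multiple of $|R|$. For each $c$, at most $2\cdot2^{|\Gamma(c)|}$ pairs violate condition 3, and the total is negligible since $L$ is large. Together with Step 3, this shows that the total weight $\sigma'$ of the good pairs satisfies
\begin{equation}\label{sigmaprime}
\E\sigma'\ge(1-O(\theta))\E\sigma.
\end{equation}
For good pairs write $(v,c)\sim(u,c')$ if $c'\in J(v)\cap\Gamma(c)$ or $c\in J(u)\cap\Gamma(c')$. This always holds when $c=c'$. We apply Lemma~\ref{turan} to the resulting graph.

\smallskip
\textbf{Step 5:} \emph{Independent sets have weight at most $r/(1-\theta)$.}
The members of an independent set have distinct pieces. Let $I_1$ and $I_2$ be the sets of pieces of its members $(v,c)$ with $v\in T_1$ and with $v\notin T_1$, respectively. For each member $(v,c)$ we have
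\begin{equation}\label{indep}
J(v)\cap\Gamma(c)\cap(I_1\cup I_2)=\{c\}.
\end{equation}

Suppose first that $c\in I_1$, and take three vertices $y$ as in condition 3. Since $J(y)=J(v)\subseteq\Gamma(c)$, their vectors lie in $F_t(c')$ for every other $c'\in I_1\cup I_2$. They are orthogonal to $F_t(c)$, because $N(y)\cap R=c$. Their Gram matrix is geometric, so it has rank at least $2$. Hence two of them are linearly independent modulo $F_t(c)$. In this way we obtain $2|I_1|$ linearly independent vectors in $\bigcap_{c'\in I_2}F_t(c')$.

Suppose next that $c\in I_2$. No subset of $I_2\setminus\{c\}$ of size at most $km$ covers $\mathcal J_c$. Otherwise it would contain a minimal cover, which lies in $\Gamma(c)$ and meets $J(v)\setminus\{c\}$, contrary to \eqref{indep}. So we can greedily choose $y_1,\dots,y_m\in T$, with repetitions allowed, such that the sets $J(y_j)\cap I_2$ contain $c$ and are otherwise pairwise disjoint. Lemma~\ref{triangular} now gives at least $(1-\theta)|I_2|$ vectors that are linearly independent modulo $\bigcap_{c'\in I_2}F_t(c')$. Therefore $2|I_1|+(1-\theta)|I_2|\le r$.

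\smallskip
\textbf{Step 6:} \emph{Counting the edges.}
Say that an ordered pair of vertices $(v,u)$ \emph{carries} the relations of the form $(v,c)\sim(u,c')$. It carries at most $w^2$ of them. If it carries more than one, then, possibly after exchanging $u$ and $v$, two distinct pieces of $u$ are related to pieces that form good pairs with $v$. By condition 2 and property (a), for a given $v$ this holds for at most $(wk')^2\eta'L$ vertices $u$. As $\eta'$ is small, such pairs contribute at most $Ls/C$ to the sum in Lemma~\ref{turan}.

If $(v,u)$ carries exactly one relation, it contributes $2$ when $u,v\in T_1$, and $1$ otherwise. By \eqref{near}, in this case $M_{uv}\ne0$, or $v\in\mathcal E_t(u)$, or $u\in\mathcal E_t(v)$. So Lemma~\ref{turan} and Step 5 give
\[Q(T)+Q(T_1)+4\sum_v|\mathcal E_t(v)|+\frac{Ls}C\ge\frac{(1-\theta)(\sigma')^2}r.\]
Take expectations, and use Jensen's inequality, \eqref{time}, \eqref{sigma}, \eqref{sigmaprime} and $s=Lr$. We obtain
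\[\E\bigl(Q(T)+Q(T_1)\bigr)\ge(2-O(\theta))L\,\E\sigma\ge(2-\zeta)L\,\E\sigma+\zeta Ls\]
for small $\theta$. Hence the required inequality holds for some outcome. Let $\mathcal C$ consist of the non-empty sets $c\cap B$, where $c$ is a piece. There are at most $k_0r$ of them, each of size at most $w$. Since $\eta$ comes from a fixed finite list, a suitable $C_0$ exists.
\end{proof}

\section{Random graphs}\label{sec:proofs}

To find balanced submatrices we use the base packing theorem of Edmonds.

\begin{lemma}[\cite{Edm65}]\label{edmonds}
A family of vectors $(x_v)_{v\in S}$ of rank $r$ contains $L$ pairwise disjoint bases if and only if $|S\setminus T|\ge L(r-\dim\Span T)$ for all $T\subseteq S$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{hereditary}]
We show that w.h.p.\ every geometric matrix that fits $G$ has $s<(1+2\eps)Lr$. Since $\eps$ is arbitrary, the theorem then follows from \eqref{matrix}.

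Put $K=\lceil K_0/\eps\rceil$ and $\xi=\eps/(8K)$, and take $C_0$ from Proposition~\ref{bounded} with $\zeta=\eps$. Define a distribution $\pi'_{r,D}$ as follows. Choose uniformly a list of $C_0r$ subsets of $[r]$ of size at most $C_0$, then an integer $0\le h\le C_0Lr$, and then a subset of $[n]\times[C_0r]$ of size at most $h$. Output all $(v,i)$ such that, for some chosen pair $(v,j)$, the $j$th set of the list contains $i$. W.h.p.\ the conclusion of Lemma~\ref{moment} holds both for these distributions and for those of Proposition~\ref{large}. Assume that it does.

Suppose that a geometric matrix on a set $S_0$ fits $G$ and has rank at most $|S_0|/((1+2\eps)L)$. Write $r(T)$ for the rank of its principal submatrix on $T$. Put $\kappa=\ell^{-2}$, and choose a non-empty $S\subseteq S_0$ that maximizes
\[\frac{|S|^{1+\kappa}}{r(S)\,Q(S)^\kappa}.\]
Let $M$ be the principal submatrix on $S$. By Tur\'an's theorem it contains an identity matrix of order at least $s^2/Q(S)$. So $Q(S)\ge s^2/r$, and the maximum is at most $(s/r)^{1-\kappa}$. The value at $S_0$ is at least $(1+2\eps)Ln^{-\kappa}\ge(1+2\eps)e^{-1/\ell}L^{1-\kappa}$. Hence
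\begin{equation}\label{ratio}
s\ge(1+2\eps-o(1))Lr.
\end{equation}
By maximality, every non-empty $T\subseteq S$ satisfies
\[\frac{r(T)}r\ge\Bigl(\frac{|T|}s\Bigr)^{1+\kappa}\Bigl(\frac{Q(S)}{Q(T)}\Bigr)^\kappa.\]
Dropping the last factor gives $r-r(T)\le(1+\kappa)r|S\setminus T|/s\le|S\setminus T|/L$. Since $\dim\Span T\ge r(T)$, Lemma~\ref{edmonds} shows that $M$ is balanced. Taking $T=S\setminus\{v\}$ gives $Q(T)\ge(1-1/s)^{1+\ell^2}Q(S)$, so every degree is at most $2\ell^2Q(S)/s$.

\smallskip
\textbf{Case 1:} $D\ge K_0s$. By Proposition~\ref{large} and Lemma~\ref{moment},
\[\frac{\ell(D-1)}2\le\frac q2\,Q(S)\le\frac{(1+\xi)\ell D}4+\xi\ell D.\]
This is impossible, because $\xi<1/32$ and $D\ge L\to\infty$.

\smallskip
\textbf{Case 2:} $D<K_0s$. At least $(1-\eps)s$ vertices have degree at most $KL$, and $(1-\eps)s\ge Lr$ by \eqref{ratio}. Among these vertices choose an inclusion-minimal non-empty set $S'$ with $|S'|\ge L\,r(S')$. Then $|S'|=L\,r(S')$, and $|T|\le L\,r(T)$ for all $T\subseteq S'$. Replace $M$ by its principal submatrix on $S'$, and let $s$, $r$, $D$ and $N(v)$ refer to the new matrix. It is balanced by Lemma~\ref{edmonds}, it has $s=Lr$ and $D\le Ks$, and all its bases are sparse.

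Apply Proposition~\ref{bounded} with any basis $B$. The number of lists in the definition of $\pi'_{r,D}$ is at most $(r+1)^{C_0^2r}=e^{o(\ell s)}$. So by \eqref{count} the trace of $T$ on $B$ has probability at least $\exp(-\ell\sum_{v\in T}h_v-o(\ell s))$ under $\pi'_{r,D}$, and similarly for $T_1$. Adding the inequalities \eqref{momentineq} for $T$ and $T_1$, we get
\[\frac q2\bigl(Q(T)+Q(T_1)\bigr)\le(1+\xi)\ell\sigma+\Bigl(\frac\eps4+o(1)\Bigr)\ell s.\]
But $qL\ge(1+\eps)\ell$, so by Proposition~\ref{bounded} the left-hand side is at least
\[(1+\eps)\Bigl(1-\frac\eps2\Bigr)\ell\sigma+\frac\eps2\,\ell s\ge\Bigl(1+\frac\eps4\Bigr)\ell\sigma+\frac\eps2\,\ell s,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the theorems of Bollob\'as \cite{Bol88} and {\L}uczak \cite{Luc91}, w.h.p.\ $\chi(G)=(1+o(1))nq/(2\ell)$ in this range of $p$. The upper bounds follow from \eqref{EHT}. The lower bounds follow from Theorem~\ref{hereditary} with $S=V(G)$, since $nq/\ell\to\infty$.
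\end{proof}

\begin{proof}[Proof of Corollary~\ref{girth}]
Otherwise there are increasing sequences of integers $\Delta$ and $g$ for which no graph of girth at least $g$ has the stated properties. Along these sequences consider $G(n,p)$ with $n=\Delta^g$ and $np=\Delta-\Delta^{2/3}$. The expected number of cycles shorter than $g$ is at most $2\Delta^{g-1}=o(n)$. By Chebyshev's inequality, the expected number of vertices of degree more than $\Delta$ is also $o(n)$. Delete these vertices, and one vertex from each short cycle. W.h.p.\ the remaining graph has chromatic number at most $(1+o(1))\Delta/(2\ln\Delta)$, and by Theorem~\ref{hereditary} its dimension is at least $(1-o(1))\Delta/\ln\Delta$. This is a contradiction.
\end{proof}

\section{Additional questions}

Our proof needs $p$ to be bounded away from $1$, mainly for the sampling in Section~\ref{sec:large}. Some restriction is necessary, since $\dim K_n<\chi(K_n)$.

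\begin{problem}
Does Theorem~\ref{main} remain true when $p\to1$ and $1-p=n^{-o(1)}$?
\end{problem}

Molloy \cite{Mol19} proved that triangle-free graphs of maximum degree $\Delta$ have chromatic number at most $(1+o(1))\Delta/\ln\Delta$. By \eqref{EHT} and Corollary~\ref{girth}, their largest possible dimension lies between $(1-o(1))\Delta/\ln\Delta$ and $(2+o(1))\Delta/\ln\Delta$.

\begin{problem}
Does every triangle-free graph of maximum degree $\Delta$ have dimension at most $(1+o(1))\Delta/\ln\Delta$?
\end{problem}

\begin{thebibliography}{ABGMM20}

\bibitem[ABGMM20]{ABGMM20} N.~Alon, I.~Balla, L.~Gishboliner, A.~Mond and F.~Mousset, \emph{The minrank of random graphs over arbitrary fields}, Israel J. Math. \textbf{235} (2020), 63--77.

\bibitem[AK14]{AK14} N.~Alon and A.~Kupavskii, \emph{Two notions of unit distance graphs}, J. Combin. Theory Ser. A \textbf{125} (2014), 1--17.

\bibitem[Bol88]{Bol88} B.~Bollob\'as, \emph{The chromatic number of random graphs}, Combinatorica \textbf{8} (1988), 49--55.

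\bibitem[Edm65]{Edm65} J.~Edmonds, \emph{Lehman's switching game and a theorem of Tutte and Nash-Williams}, J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 73--77.

\bibitem[EHT65]{EHT65} P.~Erd\H{o}s, F.~Harary and W.~T.~Tutte, \emph{On the dimension of a graph}, Mathematika \textbf{12} (1965), 118--122.

\bibitem[ES80]{ES80} P.~Erd\H{o}s and M.~Simonovits, \emph{On the chromatic number of geometric graphs}, Ars Combin. \textbf{9} (1980), 229--246.

\bibitem[FKS20]{FKS20} N.~Frankl, A.~Kupavskii and K.~J.~Swanepoel, \emph{Embedding graphs in Euclidean space}, J. Combin. Theory Ser. A \textbf{171} (2020), 105146.

\bibitem[F\"ur83]{Fur83} Z.~F\"uredi, \emph{On finite set-systems whose every intersection is a kernel of a star}, Discrete Math. \textbf{47} (1983), 129--132.

\bibitem[GRW18]{GRW18} A.~Golovnev, O.~Regev and O.~Weinstein, \emph{The minrank of random graphs}, IEEE Trans. Inform. Theory \textbf{64} (2018), 6990--6995.

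\bibitem[Kar98]{Kar98} D.~R.~Karger, \emph{Random sampling and greedy sparsification for matroid optimization problems}, Math. Programming \textbf{82} (1998), 41--81.

\bibitem[KKT95]{KKT95} D.~R.~Karger, P.~N.~Klein and R.~E.~Tarjan, \emph{A randomized linear-time algorithm to find minimum spanning trees}, J. ACM \textbf{42} (1995), 321--328.

\bibitem[KRT13]{KRT13} A.~Kupavskii, A.~Raigorodskii and M.~Titova, \emph{New bounds for the distance Ramsey number}, Discrete Math. \textbf{313} (2013), 2566--2574.

\bibitem[{\L}uc91]{Luc91} T.~{\L}uczak, \emph{The chromatic number of random graphs}, Combinatorica \textbf{11} (1991), 45--54.

\bibitem[Mol19]{Mol19} M.~Molloy, \emph{The list chromatic number of graphs with small clique number}, J. Combin. Theory Ser. B \textbf{134} (2019), 264--284.

\bibitem[MS65]{MS65} T.~S.~Motzkin and E.~G.~Straus, \emph{Maxima for graphs and a new proof of a theorem of Tur\'an}, Canad. J. Math. \textbf{17} (1965), 533--540.

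\bibitem[RBG01]{RBG01} L.~R\'onyai, L.~Babai and M.~K.~Ganapathy, \emph{On the number of zero-patterns of a sequence of polynomials}, J. Amer. Math. Soc. \textbf{14} (2001), 717--735.

\bibitem[VC71]{VC71} V.~N.~Vapnik and A.~Ya.~Chervonenkis, \emph{On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. \textbf{16} (1971), 264--280.

\end{thebibliography}

\end{document}
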